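\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tikz,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\main}{\mathsf{main}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\dst}{\mathsf{dst}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\NEXP}{\textsf{NEXPTIME}}

\title{Stackelberg-Pareto Synthesis with Two Costs Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we settle the decidability of reactive synthesis against an environment that minimizes several accumulated costs and never chooses a \emph{dominated} response. For non-negative weights, this problem was left open by Bruy\`ere, Grandmont and Raskin. We show that it is undecidable, already when the environment has \emph{two} costs with positive weights and a common target. The number two is optimal. We also prove that the problem is recursively enumerable, and that it is \NEXP-complete, for any number of weight functions, when every cycle that is free for the system is free for the environment. This class of games contains the previously solved case of a single weight function.
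\end{abstract}

\section{Introduction}

The classical way to synthesize a reactive system is to solve a zero-sum game against its environment. The resulting strategy is correct whatever the environment does. However, many natural specifications are then unrealizable, because of behaviors that no environment with goals of its own would exhibit.

\emph{Assume-admissible synthesis}, due to Brenguier, Raskin and Sankur~\cite{BRS15}, discards such behaviors by one principle: the other players avoid \emph{dominated} choices, and the system only has to win against the remaining, \emph{admissible}, ones. For $\omega$-regular objectives, this assumption can be expressed as a property of runs. It then becomes the premise of a zero-sum objective, which is solved on a product of the arena with a finite monitor.

The same principle applies to one environment that has several criteria. In \emph{Stackelberg-Pareto synthesis}~\cite{BFRT24}, the system (the \emph{leader}) announces its strategy, and the environment (the \emph{follower}) answers with any run that is undominated for its criteria. The most basic quantitative criterion is the cost of reaching a target. Brihaye, Bruy\`ere and Reghem~\cite{BBR23} proved that the problem is \NEXP-complete when all costs are measured by one non-negative weight function. But criteria such as time and energy call for \emph{different} weight functions. Bruy\`ere, Grandmont and Raskin~\cite{BGR24} studied this general model. They determined the complexity of verification and of cooperative synthesis, and showed that synthesis is undecidable if negative weights are allowed. For non-negative weights, their table of results lists the synthesis problem as unknown and \NEXP-hard. To our knowledge, no algorithm and no better lower bound has been given since.

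\smallskip
\noindent\textbf{Contributions.}
As a first and main contribution, we prove that this problem is undecidable (Theorem~\ref{thm:main}). Two criteria suffice, with positive weights and the same target, and the leader only has to reach a vertex. With one criterion the problem is decidable~\cite{BGR24}, so the number of criteria is optimal.

The proof reads the synthesis rule as an \emph{obligation} for the leader. He may disregard a losing run only if that run is dominated, so he has to offer a better one, and the better run can create further obligations. We use these obligations to force the Pareto front to be a tape of arbitrary finite length. With two criteria this tape has one dimension and the obligations are local, which is not enough to simulate two counters. The missing power comes from the fact that a strategy gives only \emph{one} answer to each history. We show that this links distant cells of the tape, and allows multiplication.

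As a second contribution, we use the principle of~\cite{BRS15} as the premise of a zero-sum objective. We obtain that finite memory always suffices, and that the problem is complete for the recursively enumerable sets (Theorem~\ref{thm:certificate}).

As a third contribution, we prove that the problem is \NEXP-complete for \emph{guarded} games, in which every cycle of weight zero for the leader has weight zero for the follower (Theorem~\ref{thm:guarded}). This extends the result of~\cite{BBR23} to any number of weight functions, and covers all games with positive weights. Even for these games, the best threshold that the leader can achieve is not computable (Corollary~\ref{cor:value}).

\smallskip
\noindent\textbf{Additional pointers to related works.}
The closest works are~\cite{BBR23,BGR24}, discussed above. The undecidability result of~\cite{BGR24} is a reduction from zero-sum multidimensional shortest-path games, and it needs negative weights. In our games all costs only increase. Describing a solution by witness runs, together with strategies that punish deviations from them, is due to~\cite{BFRT24}, and cycles are removed from witnesses in~\cite{BBR23}. Sect.~\ref{sec:algo} builds on both ideas.

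Admissibility was brought to games on graphs by Berwanger~\cite{Berwanger07}, and extended to quantitative payoffs in~\cite{BPRS16}. There, as in~\cite{BRS15}, each player has one criterion, and strategies are compared against all strategies of the others. Here the responses are compared after the strategy of the leader is fixed. This order of play is the one of rational synthesis~\cite{FKL10,KPV16,CFGR16}, where the environment plays an equilibrium. Non-cooperative rational synthesis was recently shown undecidable when the preferences are arbitrary $\omega$-automatic relations given in the input~\cite{BFGR26}. Our preference is fixed: it is the componentwise order on two sums.

Three classical ideas appear in our proofs. The encoding of counters as prime powers goes back to Minsky~\cite{Minsky67} and Conway~\cite{Conway72}. Turning inequalities into equalities by a conserved sum resembles the budget arguments for lossy counter machines~\cite{Mayr03}. Playing according to a history from which cycles have been erased goes back to Ehrenfeucht and Mycielski~\cite{EM79}.

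\smallskip
\noindent\textbf{Structure of the paper.}
After the definitions of Sect.~\ref{sec:def}, we state the synthesis rule in Sect.~\ref{sec:rule}. Sect.~\ref{sec:example} shows on an example the two phenomena behind the reduction. Sect.~\ref{sec:undec} is devoted to undecidability, and Sect.~\ref{sec:algo} to algorithms. Complete proofs are given in the appendix.

\section{Definitions}
\label{sec:def}

An \emph{arena} is a finite directed graph $(V,E)$ with an initial vertex and a partition $V=V_0\uplus V_1$. The leader owns $V_0$ and the follower owns $V_1$. Every vertex has an outgoing edge, and parallel edges are allowed.\footnote{The arenas of~\cite{BGR24} have no parallel edges. To remove them, split each edge at a fresh non-target vertex, give both halves the original weights, and double the threshold. This doubles all costs and changes nothing else.} A \emph{run} is an infinite path from the initial vertex, and a \emph{history} is a finite one. A \emph{strategy} $\sigma$ of the leader maps each history ending in $V_0$ to an outgoing edge. A run or history is \emph{compatible} with $\sigma$ if it takes the edge prescribed by $\sigma$ whenever it leaves a vertex of $V_0$. We write $\Out(\sigma)$ for the set of compatible runs. These are the possible responses of the follower.

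A \emph{game} with $t\ge1$ \emph{criteria} consists of an arena, weight functions $w_0,\dots,w_t\colon E\to\N$, targets $R_0,\dots,R_t\subseteq V$, and a threshold $c\in\N$. Numbers are written in binary. Weights extend to finite paths by summation. For a run or history $\rho$, we let $\cost_i(\rho)$ be the $w_i$-weight of the shortest prefix of $\rho$ that ends in $R_i$, and $\cost_i(\rho)=\infty$ if there is none. A run is \emph{good} if $\cost_0(\rho)\le c$, and \emph{bad} otherwise. The \emph{payoff} of the follower is
\[
\pay(\rho)=(\cost_1(\rho),\dots,\cost_t(\rho))\in(\N\cup\{\infty\})^t .
\]
Vectors are ordered componentwise, and $p<q$ means $p\le q$ and $p\neq q$. By Dickson's lemma, this order on payoffs is well-founded and all its antichains are finite. Observe that if a history $h$ is a prefix of $\rho$, then $\pay(\rho)\le\pay(h)$, with equality when $h$ is long enough.

A run $\rho$ is \emph{dominated} by $\rho'$ if $\pay(\rho')<\pay(\rho)$. A run of $\Out(\sigma)$ is \emph{admissible} for $\sigma$, or \emph{Pareto-optimal}, if no run of $\Out(\sigma)$ dominates it. This is admissibility in the usual sense, in the matrix whose rows are the responses to $\sigma$ and whose columns are the criteria.

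\section{The Synthesis Rule}
\label{sec:rule}

We study the following rule, called \emph{non-cooperative Pareto synthesis} in~\cite{BGR24}.

\begin{quote}
\textbf{Rule \textsf{SP}:} A strategy $\sigma$ of the leader is a \emph{solution} if every run that is admissible for $\sigma$ is good.
\end{quote}

The \emph{\textsf{SP}-synthesis problem} asks whether a given game has a solution. In~\cite{BRS15}, the admissible behaviors are determined by the game alone, so they can be computed before looking for a strategy. Under rule \textsf{SP} they depend on the strategy that we are looking for. The next lemma expresses this dependency as an obligation, and all our proofs start from it.

\begin{lemma}
\label{lem:obligation}
A strategy $\sigma$ is a solution if, and only if, every bad run of $\Out(\sigma)$ is dominated by a good run of $\Out(\sigma)$. Moreover, if $\sigma$ is a solution, then $\Out(\sigma)$ contains a good run.
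\end{lemma}

\section{The Rule on an Example}
\label{sec:example}

Consider a provider (the leader) and a client (the follower) who cares about delay and money. The client first requests a pair $(a,b)\in\N^2$, by taking $a$ times a loop of weight $(2,0)$ and then $b$ times a loop of weight $(0,2)$. The provider accepts or declines. If he declines, or if the client loops forever, no target is reached.

After an acceptance, the client can conclude at an extra cost of $(2,2)$, and this is the only way for the provider to win. The client can also go to a competitor, at an extra cost of $(1,5)$ if $a>0$, or of $(5,1)$ if $b>0$. She reaches her target in all these cases.

\smallskip
\noindent\textbf{Obligations build a tape.}
Suppose that the provider accepts $(a,b)$ with $a>0$. Then there is a bad run of payoff $(2a+1,2b+5)$. By Lemma~\ref{lem:obligation}, he must also accept some $(a',b')$ with $a'\le a-1$ and $b'\le b+1$. If $a+b$ is the least sum of an accepted pair, the only possibility is $(a-1,b+1)$. The other direction is symmetric. So every solution accepts a whole diagonal $a+b=L$. Conversely, accepting exactly one diagonal is a solution. The Pareto front is thus a tape, whose length is chosen by the provider.

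\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.4]
\draw[->] (0,0)--(10.5,0) node[right]{$a$};
\draw[->] (0,0)--(0,10.5) node[above]{$b$};
\draw (0,9)--(9,0);
\foreach \k in {0,...,9} \fill (\k,9-\k) circle (4pt);
\draw[dashed] (0,0)--(2,4);
\draw[->,thick] (2,4)--(2,6.7);
\draw[->,thick] (2,4)--(4.7,4);
\node[above right] at (2,7) {$(n,L-n)$};
\node[above right] at (5,4) {$(L-2n,2n)$};
\node[below right] at (2,4) {\small$(n,2n)$};
\end{tikzpicture}
\caption{One request can serve either of two distant cells of the tape, but not both.}
\label{fig:tape}
\end{figure}

\smallskip
\noindent\textbf{One answer per request links distant cells.}
Let us add a second kind of request. The client takes a single loop $n$ times, which amounts to the pair $(n,2n)$. The provider then picks one coordinate and increases it as much as he wishes. As Fig.~\ref{fig:tape} shows, he can meet the tape at $(n,L-n)$ or at $(L-2n,2n)$. He cannot do both, since only one history corresponds to this request.

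Now suppose that cells can be marked. Suppose also that marking the first cell, and leaving the second one unmarked, create two obligations which only this request can meet. Then a mark at distance $n$ from one end of the tape forces a mark at distance $2n$ from the other end. The next section turns this into a reduction.

\section{Undecidability}
\label{sec:undec}

\begin{theorem}
\label{thm:main}
The \textsf{SP}-synthesis problem is undecidable. This holds already for games with $t=2$ and $R_1=R_2$, in which $w_1$ and $w_2$ are positive on every edge, $w_0=0$ and $c=0$.
\end{theorem}

With one criterion, the admissible runs are the best responses of the follower, and the problem is in \textsf{EXPTIME}~\cite{BGR24}. Since repeating a criterion does not affect dominance, the problem with $t$ criteria is decidable exactly when $t=1$.

\smallskip
\noindent\textbf{Overview.}
We first define \emph{offer systems}, which isolate the two phenomena of Sect.~\ref{sec:example}, and we simulate them by games (Lemma~\ref{lem:game}). We then recall that it is undecidable whether a system of affine rules generates a finite set of numbers (Lemma~\ref{lem:affine}). The core of the proof is the reduction from the latter problem to offer systems (Lemma~\ref{lem:core}).

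\smallskip
\noindent\textbf{Offer Systems.}
The \emph{level} of $x\in\Z^2$ is $|x|=x_1+x_2$. We write $\varepsilon_1,\varepsilon_2$ for the unit vectors, and $\one=(1,1)$.

\begin{definition}
An \emph{offer system} is a finite non-empty set of \emph{menus}. A menu has a finite set $U\subseteq\N^2\setminus\{0\}$ and a finite set of \emph{options}. An option has a \emph{base} $b\in\N^2$, a finite set $Y\subseteq\N^2\setminus\{0\}$, and a finite set $D\subseteq\Z^2$ of vectors of level~$0$.

A \emph{request} is a menu together with a finite word $u_1\cdots u_n$ over its set $U$. An \emph{offer} for this request consists of an option $(b,Y,D)$ of the menu and a \emph{price}
\[
p=u_1+\dots+u_n+b+y_1+\dots+y_m,\qquad m\ge0,\quad y_1,\dots,y_m\in Y .
\]
The offer \emph{cites} the vectors $p+d$ for $d\in D$.

A \emph{policy} either declines or makes one offer for each request. It is \emph{closed} if it makes at least one offer, all its prices have the same level, and every vector cited by one of its offers is the price of one of its offers.
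\end{definition}

\begin{lemma}
\label{lem:game}
From an offer system, one can compute a game of the form stated in Theorem~\ref{thm:main} that has a solution if, and only if, the offer system has a closed policy.
\end{lemma}

In this game, the follower spells out a request and the leader answers it. The follower then either pays the price, which is good for the leader, or pays slightly more than a cited vector, which is bad. A solution has to dominate these bad runs. For the offers of least level, domination forces the cited vector itself to be offered.

\smallskip
\noindent\textbf{Affine Systems.}
An \emph{affine system} is a finite set of \emph{rules} $r=(\lambda,\alpha,\mu,\beta)\in\N^4$ with $\lambda,\mu\ge1$. For every $n\in\N$, the rule $r$ rewrites the number $\lambda n+\alpha$ into $\mu n+\beta$. We write $\Reach$ for the set of numbers obtained from $0$ by zero or more rewritings. The following is a form of a classical fact~\cite{Minsky67,Conway72}.

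\begin{lemma}
\label{lem:affine}
From a deterministic two-counter machine, one can compute an affine system such that $\Reach$ is finite if, and only if, the machine halts.
\end{lemma}

\smallskip
\noindent\textbf{From Affine Systems to Offer Systems.}
Fix an affine system. A \emph{cell} is a vector $x\in\N^2$. Each cell has $K$ \emph{roles}: a role $\main$, and roles $\src_{r,i}$ and $\dst_{r,i}$ for every rule $r$ and every \emph{side} $i\in\{1,2\}$. We identify the roles with the numbers $0,\dots,K-1$. For $x\in\Z^2$ and a role $\kappa$, we let
\[
\pos{x,\kappa}=(Kx_1+\kappa,\;Kx_2+K-1-\kappa).
\]
This vector determines both $x$ and $\kappa$. Its level is $K|x|+K-1$, and $\pos{x+y,\kappa}=\pos{x,\kappa}+Ky$.

We first describe menus that put no limit on the number of offers. Let $X\subseteq\N^2$ be definable in Presburger arithmetic, let $\kappa$ be a role, and let $C$ be a finite set of pairs $(\delta,\kappa')$, where $\delta\in\Z^2$ has level $0$ and $\kappa'$ is a role. By~\cite{GS66}, one can effectively write $X$ as a finite union of sets $z+\N v_1+\dots+\N v_m$, with $z\in\N^2$ and $v_1,\dots,v_m\in\N^2\setminus\{0\}$. For each of these sets, we create a menu with $U=\{Kv_1,\dots,Kv_m\}$ and a single option, given by
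\[
b=\pos{z,\kappa},\qquad Y=\emptyset,\qquad D=\{\pos{\delta,\kappa'}-\pos{0,\kappa}\mid(\delta,\kappa')\in C\}.
\]
We call this family of menus $\mathsf{Free}(X,\kappa,C)$. Each of its requests allows exactly one offer. This offer has price $\pos{x,\kappa}$ for some $x\in X$, and it cites $\pos{x+\delta,\kappa'}$ for $(\delta,\kappa')\in C$. Every $x\in X$ arises from some request, so a policy can serve any set of cells of $X$.

The offer system has three groups of menus. Throughout, $j$ denotes the side $3-i$.

\begin{enumerate}
\item \emph{Tape menus.} For all $I,Z\subseteq\{1,2\}$ such that $1\in I$ or $1\in Z$, we take $\mathsf{Free}(X_I,\main,C_{I,Z})$. Here $X_I$ is the set of cells $x$ such that $I=\{i\mid x_i>0\}$, and $C_{I,Z}$ consists of
\begin{itemize}
\item the pair $(\varepsilon_j-\varepsilon_i,\main)$, for each $i\in I$;
\item the pair $(0,\src_{r,i})$, for each rule $r$ and each $i\in Z$;
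\item the pair $(0,\dst_{r,i})$, for each rule $r$ and each $i$ such that $j\notin Z$.
\end{itemize}
We call $Z$ the \emph{marking} of such an offer.

\item \emph{Shared menus.} For each rule $r=(\lambda,\alpha,\mu,\beta)$ and each side $i$, let
\[
z_{r,i}(n)=(\lambda n+\alpha)\,\varepsilon_i+(\mu n+\beta)\,\varepsilon_j .
\]
We create one menu $M_{r,i}$, in which $U$ is the singleton $\{K(\lambda\varepsilon_i+\mu\varepsilon_j)\}$. It thus has exactly one request for each $n\in\N$. It has two options:
\[
\begin{array}{lll}
b=\pos{z_{r,i}(0),\src_{r,i}}, & Y=\{K\varepsilon_j\}, & D=\{\pos{0,\main}-\pos{0,\src_{r,i}}\};\\[2pt]
b=\pos{z_{r,i}(0),\dst_{r,i}}, & Y=\{K\varepsilon_i\}, & D=\{\pos{0,\main}-\pos{0,\dst_{r,i}}\}.
\end{array}
\]
So request $n$ can be answered with one price $\pos{z_{r,i}(n)+m\varepsilon_j,\src_{r,i}}$ or one price $\pos{z_{r,i}(n)+m\varepsilon_i,\dst_{r,i}}$, for some $m\in\N$. In both cases, the offer cites the role $\main$ of its own cell.

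\item \emph{Exemption menus.} For each rule $r=(\lambda,\alpha,\mu,\beta)$ and each side $i$, let
\[
S_{r,i}=\{x\in\N^2\mid x_i\in\lambda\N+\alpha\},\qquad
W_{r,i}=\{z_{r,i}(n)+m\varepsilon_i\mid n,m\in\N\}.
\]
We take $\mathsf{Free}(\N^2\setminus S_{r,i},\src_{r,i},\{(0,\main)\})$ and $\mathsf{Free}(\N^2\setminus W_{r,i},\dst_{r,i},\{(0,\main)\})$.
\end{enumerate}

Intuitively, $i\in Z$ at a cell $x$ claims that the number $x_i$ is reachable, and the condition on $I$ and $Z$ imposes this claim for $x_1=0$. The role $\src_{r,i}$ is cited where the source of $r$ is claimed to be reachable. The role $\dst_{r,i}$ is cited where its destination is not. These two citations compete for the same request of $M_{r,i}$. The exemption menus take care of the cells to which the rule does not apply.

\begin{lemma}
\label{lem:core}
This offer system has a closed policy if, and only if, $\Reach$ is finite.
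\end{lemma}

Lemmas~\ref{lem:affine}, \ref{lem:core} and~\ref{lem:game} compose into a many-one reduction from the halting problem of two-counter machines, which is complete for the recursively enumerable sets~\cite{Minsky67}. This proves Theorem~\ref{thm:main}.

The reduction has some further consequences. The second one shows that the difficulty does not disappear when the leader pays for every step.

\begin{corollary}
\label{cor:value}
\begin{enumerate}
\item Theorem~\ref{thm:main} remains true if a run only counts as dominated when another one is strictly better for both criteria.
\item For $t=2$, positive weights and $w_0=w_1$, it is undecidable whether there is a threshold $c$ for which the game has a solution.
\item No computable function of the size of a game bounds the memory needed by a solution.
\end{enumerate}
\end{corollary}

\section{Algorithms for Stackelberg-Pareto Synthesis}
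\label{sec:algo}

We now follow the approach of~\cite{BRS15} and move the assumption on the follower into a zero-sum objective. For a finite set $P$ of payoffs, we let
\[
\Omega_P=\{\rho\mid(\forall p\in P.\ p\not<\pay(\rho))\Rightarrow\rho\text{ is good}\}.
\]
We say that the leader \emph{wins $\Omega_P$ from} a history $h$ if he can play after $h$ so that all resulting runs belong to $\Omega_P$. The premise of $\Omega_P$ is only justified if the payoffs of $P$ are really available to the follower. We ensure this with witnesses, as in~\cite{BFRT24}.

A history $h$ is \emph{won} if $\cost_0(h)\le c$. It is \emph{lost} if it is not won and $w_0(h)>c$, and it is \emph{open} otherwise. Extensions of won histories are won, and extensions of lost histories are lost. A run is good exactly when it has a won prefix.

For a set $\mathcal H$ of histories, the \emph{tree} of $\mathcal H$ is the set of all their prefixes. An \emph{exit} is a history $he$ outside the tree, where $e$ is an edge and $h$ is a history of the tree that ends in $V_1$.

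\begin{definition}
A \emph{certificate} is a finite non-empty set $\mathcal H$ of won histories such that:
\begin{enumerate}
\item every history of the tree that ends in $V_0$ has at most one child in the tree;
\item the leader wins $\Omega_P$ from every exit, where $P=\{\pay(h)\mid h\in\mathcal H\}$.
\end{enumerate}
\end{definition}

Let $B$ be the largest among $c$ and the finite entries of the vectors of $P$. A monitor that counts up to $B+1$ turns $\Omega_P$ into a B\"uchi objective, which gives the following.

\begin{theorem}
\label{thm:certificate}
A game has a solution if, and only if, it has a certificate, and it then has a finite-memory solution. One can check whether $\mathcal H$ is a certificate in time polynomial in the size of the game, the total length of $\mathcal H$, and $(2B+4)^{t+1}$. The \textsf{SP}-synthesis problem is complete for the recursively enumerable sets.
\end{theorem}

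By Theorem~\ref{thm:main}, certificates have no computable size bound in general. Our reduction lets the follower accumulate unbounded costs while the history is still open. We show that the problem becomes decidable when this cannot happen. A game is \emph{guarded} if every cycle of $w_0$-weight $0$ has $w_i$-weight $0$ for all $i$. Games with $w_0=w_1=\dots=w_t$ are guarded, and so are games in which $w_0$ is positive.

\begin{lemma}
\label{lem:small}
If a guarded game has a solution, then it has a certificate whose total length is at most exponential in the size of the game.
\end{lemma}

The idea is that the follower gains nothing from going around cycles once the history is lost. The leader therefore only has to dominate payoffs with small finite entries, and one witness for each of them is enough. These witnesses can then be shortened.

\begin{theorem}
\label{thm:guarded}
The \textsf{SP}-synthesis problem for guarded games is \NEXP-complete.
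\end{theorem}

\section{Conclusion}

We have shown that synthesis against the undominated responses of an environment with accumulated costs is undecidable, and that two costs are necessary and sufficient for this. The problem is recursively enumerable, and it is \NEXP-complete for guarded games with any number of weight functions. Two cases are not covered by our results. In the first, the criteria of the follower share one weight function while the leader has another. In the second, a response is also discarded when a lottery over other responses dominates it. We leave them for future work.

\newpage
\appendix

\section{Complements on the Synthesis Rule (Section~\ref{sec:rule})}

\begin{proof}[Proof of Lemma~\ref{lem:obligation}]
\fbox{$\Rightarrow$}
Let $\sigma$ be a solution and let $\rho\in\Out(\sigma)$ be bad. Then $\rho$ is not admissible. Among the runs of $\Out(\sigma)$ that dominate $\rho$, take one with a minimal payoff, which exists by well-foundedness. This run is admissible, hence good. In the same way, a run with a minimal payoff in the non-empty set $\Out(\sigma)$ is good.

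\fbox{$\Leftarrow$}
Every bad run of $\Out(\sigma)$ is dominated, so every admissible run is good.
\end{proof}

\section{Complements on Undecidability (Section~\ref{sec:undec})}

\subsection{Offer Systems}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Define $T\colon\Z^2\to\Z^2$ by $T(x)=(4x_1+2x_2,\;2x_1+4x_2)$. This map is linear and injective, its entries are even, and $|T(x)|=6|x|$. Both entries of $T(x)$ are positive when $x\in\N^2\setminus\{0\}$. Let $H\ge1$ be an integer larger than the absolute values of the entries of $T(d)$, for every vector $d$ in the set $D$ of any option.

The follower owns the initial vertex $\mathsf{init}$, a vertex $\mathsf{ask}_M$ for each menu $M$, and a vertex $\mathsf{check}_o$ for each option $o$. The leader owns a vertex $\mathsf{pick}_M$ for each menu, a vertex $\mathsf{slide}_o$ for each option, and three sinks $\mathsf{win}$, $\mathsf{lose}$ and $\mathsf{void}$. Options of different menus are regarded as different. For each menu $M$ with set $U$, and each option $o=(b,Y,D)$ of $M$, we have the following edges.
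\begin{center}
\begin{tabular}{lll}
\toprule
Edge & Multiplicity & Weight $(w_1,w_2)$\\
\midrule
$\mathsf{init}\to\mathsf{ask}_M$ & one & $\one$\\
$\mathsf{ask}_M\to\mathsf{ask}_M$ & one for each $u\in U$ & $T(u)$\\
$\mathsf{ask}_M\to\mathsf{pick}_M$ & one & $\one$\\
$\mathsf{pick}_M\to\mathsf{void}$ & one & $\one$\\
$\mathsf{pick}_M\to\mathsf{slide}_o$ & one & $T(b)+\one$\\
$\mathsf{slide}_o\to\mathsf{slide}_o$ & one for each $y\in Y$ & $T(y)$\\
$\mathsf{slide}_o\to\mathsf{check}_o$ & one & $\one$\\
$\mathsf{check}_o\to\mathsf{win}$ & one & $H\one$\\
$\mathsf{check}_o\to\mathsf{lose}$ & one for each $d\in D$ & $T(d)+(H+1)\one$\\
\bottomrule
\end{tabular}
\end{center}
Each sink has a loop of weight $\one$. All these weights are positive. We set $R_1=R_2=\{\mathsf{win},\mathsf{lose}\}$, $R_0=\{\mathsf{win}\}$, $w_0=0$ and $c=0$.

The histories that end in $\mathsf{pick}_M$ are in bijection with the requests of $M$. After such a history, the leader moves alone until some vertex $\mathsf{check}_o$ is reached, if this ever happens. If it does, his moves describe an offer with option $o$. Otherwise we say that he declines. So every strategy $\sigma$ induces a policy, and every policy is induced by a strategy. The set $\Out(\sigma)$ consists of:
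\begin{enumerate}
\item[(i)] for each offer of price $p$, a good run of payoff $T(p)+(H+4)\one$;
\item[(ii)] for each offer and each vector $q$ that it cites, a bad run of payoff $T(q)+(H+5)\one$;
\item[(iii)] runs that visit neither $\mathsf{win}$ nor $\mathsf{lose}$, which are bad and have payoff $(\infty,\infty)$.
\end{enumerate}

\fbox{$\Leftarrow$}
Let $\sigma$ induce a closed policy. Each cited vector is a price, so each run of kind~(ii) is dominated by a run of kind~(i). There is at least one offer, and its run of kind~(i) dominates all runs of kind~(iii). By Lemma~\ref{lem:obligation}, $\sigma$ is a solution.

\fbox{$\Rightarrow$}
Let $\sigma$ be a solution. By Lemma~\ref{lem:obligation} it has a good run, so the induced policy makes an offer. Let $N$ be the least level of its prices.

Consider an offer of level $N$ and a vector $q$ that it cites. We have $|q|=N$. By Lemma~\ref{lem:obligation}, the corresponding run of kind~(ii) is dominated by a run of kind~(i). So some price $p'$ satisfies $T(p')\le T(q)+\one$. All entries of $T(p')$ and $T(q)$ are even, hence $T(p')\le T(q)$. On the other hand,
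\[
|T(p')|=6|p'|\ge6N=|T(q)| .
\]
It follows that $T(p')=T(q)$, and thus $p'=q$. So $q$ is the price of an offer of level $N$. By keeping the offers of level $N$ and declining all other requests, we obtain a closed policy.
\end{proof}

\subsection{Affine Systems}

A two-counter machine has states $1,\dots,m$ and finitely many instructions $(q,\mathit{op},i,q')$, where $i\in\{1,2\}$ and $\mathit{op}\in\{\mathsf{inc},\mathsf{dec},\mathsf{zero}\}$. An instruction moves from state $q$ to state $q'$. An $\mathsf{inc}$ instruction increments counter $i$. A $\mathsf{dec}$ instruction requires counter $i$ to be positive and decrements it. A $\mathsf{zero}$ instruction requires counter $i$ to be zero. The machine is deterministic if at most one instruction is enabled in each configuration. It starts in state $1$ with both counters at zero, and it halts when no instruction is enabled.

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
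Let $Q=m+1$, $\pi_1=2$ and $\pi_2=3$. If the machine is in configuration $(q,c_1,c_2)$ after $s$ steps, we encode this by the number $Q\cdot2^{c_1}3^{c_2}5^s+q$. The rules are:
\[
\begin{array}{ll}
Qn\;\to\;Qn+Q+1, & \\
Qn+q\;\to\;5\pi_iQn+q' & \text{for each instruction }(q,\mathsf{inc},i,q'),\\
\pi_iQn+q\;\to\;5Qn+q' & \text{for each instruction }(q,\mathsf{dec},i,q'),\\
\pi_iQn+kQ+q\;\to\;5\pi_iQn+5kQ+q' & \text{for each }(q,\mathsf{zero},i,q')\text{ and each }0<k<\pi_i .
\end{array}
\]
Only the first rule applies to $0$, and it yields $Q+1$, the code of the initial configuration. The first rule applies to no code, because codes are not multiples of $Q$.

Write a code as $Qy+q$ with $0<q<Q$. Only rules of instructions that leave $q$ can apply to it. The rule of an $\mathsf{inc}$ instruction always applies. The rule of a $\mathsf{dec}$ instruction applies if, and only if, $\pi_i$ divides $y$. One of the rules of a $\mathsf{zero}$ instruction applies if, and only if, $\pi_i$ does not divide $y$. So a rule applies exactly when its instruction is enabled, and it then produces the code of the next configuration.

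Hence $\Reach$ consists of $0$ and the codes along the computation. These codes have distinct exponents of $5$. So $\Reach$ is finite if, and only if, the computation is finite.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}

Every price has the form $\pos{x,\kappa}$ for a unique cell $x\in\N^2$ and a unique role $\kappa$. We say that the offer \emph{serves} $\kappa$ at $x$. By construction, the following holds.
\begin{itemize}
\item The role $\main$ is served only by tape menus.
\item At a cell of $S_{r,i}$, the role $\src_{r,i}$ is served only by the first option of $M_{r,i}$.
\item At a cell of $W_{r,i}$, the role $\dst_{r,i}$ is served only by the second option of $M_{r,i}$.
\end{itemize}

\begin{proof}
\fbox{$\Rightarrow$}
Consider a closed policy. All its prices have the same level, so all served cells belong to one diagonal $\Delta_L=\{x\in\N^2\mid|x|=L\}$. The policy makes some offer, and an offer from a shared or exemption menu cites the role $\main$ of its own cell. So $\main$ is served at some cell of $\Delta_L$. An offer that serves $\main$ at a cell cites $\main$ at each neighbor of this cell in $\Delta_L$. So $\main$ is served at every cell of $\Delta_L$.

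For each $x\in\Delta_L$, choose one offer that serves $\main$ at $x$, and let $Z(x)$ be its marking. We say that a number $k$ is \emph{marked on side $i$} if $k\le L$ and $i\in Z(x)$, where $x$ is the cell of $\Delta_L$ with $x_i=k$. The number $0$ is marked on side $1$, by the condition on $I$ and $Z$ in the tape menus.

Let $r=(\lambda,\alpha,\mu,\beta)$ be a rule, let $n\in\N$, and put $k=\lambda n+\alpha$ and $k'=\mu n+\beta$. We claim that if $k$ is marked on side $i$, then $k'$ is marked on side $j=3-i$.

Let $x\in\Delta_L$ be the cell with $x_i=k$. Since $i\in Z(x)$, the vector $\pos{x,\src_{r,i}}$ is cited, so it is a price. Since $x\in S_{r,i}$, this price comes from the first option of $M_{r,i}$. Thus $x=z_{r,i}(n')+m\varepsilon_j$ for some $m\in\N$, where $n'$ is the request. Coordinate $i$ gives $\lambda n'+\alpha=k$, so $n'=n$ because $\lambda\ge1$. Coordinate $j$ gives $L-k\ge k'$. We have shown that
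\[
k+k'\le L,\quad\text{and request $n$ of $M_{r,i}$ is answered with the first option.}\tag{$*$}
\]
In particular there is a cell $x'\in\Delta_L$ with $x'_j=k'$. It satisfies $x'_i=L-k'\ge k$, so $x'\in W_{r,i}$.

Assume that $j\notin Z(x')$. Then $\pos{x',\dst_{r,i}}$ is cited, so it is a price, and it comes from the second option of $M_{r,i}$. Thus $x'=z_{r,i}(n'')+m'\varepsilon_i$ for some $m'\in\N$, where $n''$ is the request. Coordinate $j$ gives $\mu n''+\beta=k'$, so $n''=n$ because $\mu\ge1$. Request $n$ is therefore answered with the second option. This contradicts $(*)$, since a policy makes at most one offer for each request. So $j\in Z(x')$, and the claim holds.

By induction on the number of rewritings, every element of $\Reach$ is marked on some side. Hence $\Reach\subseteq\{0,\dots,L\}$.

\medskip
\fbox{$\Leftarrow$}
Assume that $\Reach$ is finite, and let $L=2\max\Reach$. For $x\in\Delta_L$, let $Z(x)=\{i\mid x_i\in\Reach\}$. We define a policy as follows, and decline all requests that are not mentioned.
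\begin{itemize}
\item For each $x\in\Delta_L$, we serve $\main$ at $x$ with marking $Z(x)$. The required tape menu exists, because $x_1=0$ implies $1\in Z(x)$.
\item In the exemption menus, we answer all requests whose cell belongs to $\Delta_L$.
\item Consider request $n$ of $M_{r,i}$, with $k=\lambda n+\alpha$ and $k'=\mu n+\beta$, and suppose that $k+k'\le L$. Put $m=L-k-k'$. If $k\in\Reach$, we serve $\src_{r,i}$ at $z_{r,i}(n)+m\varepsilon_j$, which is the cell of $\Delta_L$ with $x_i=k$. Otherwise, we serve $\dst_{r,i}$ at $z_{r,i}(n)+m\varepsilon_i$, which is the cell of $\Delta_L$ with $x_j=k'$.
\end{itemize}
This policy makes an offer, and all its prices have the same level. It remains to check the citations. All of them concern cells of $\Delta_L$, and $\main$ is served at all these cells. The other citations come from tape offers.

Suppose that $\src_{r,i}$ is cited at $x$, which means that $x_i\in\Reach$. If $x\notin S_{r,i}$, an exemption menu serves it. Otherwise $x_i=k=\lambda n+\alpha$ for some $n$. Then $k'=\mu n+\beta$ is in $\Reach$ too, so $k+k'\le L$. Hence request $n$ of $M_{r,i}$ serves $\src_{r,i}$ at $x$.

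Suppose that $\dst_{r,i}$ is cited at $x$, which means that $x_j\notin\Reach$. If $x\notin W_{r,i}$, an exemption menu serves it. Otherwise, for some $n$, we have $x_j=k'=\mu n+\beta$ and $x_i\ge k=\lambda n+\alpha$. Then $k+k'\le L$. Moreover $k\notin\Reach$, because $k$ rewrites into $k'$ and $k'\notin\Reach$. Hence request $n$ of $M_{r,i}$ serves $\dst_{r,i}$ at $x$.

The policy is therefore closed.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:value}}

\begin{proof}
We use the game built in the proof of Lemma~\ref{lem:game}.

\fbox{1}
With the stricter notion of dominance, more runs are admissible. So a solution for this notion is a solution for rule \textsf{SP}, and it yields a closed policy. Conversely, under a closed policy, every run of kind~(ii) or~(iii) is beaten in both coordinates by a run of kind~(i).

\fbox{2}
Replace $w_0$ by $w_1$. If $\sigma$ is a solution for some threshold, then all its admissible runs reach $\mathsf{win}$. So $\sigma$ is a solution of the original game, and there is a closed policy. Conversely, take a closed policy whose prices have level $N$. Its runs of kind~(i) satisfy $\cost_0\le4N+H+4$, and each of its other runs is dominated by one of them. So we have a solution for $c=4N+H+4$.

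\fbox{3}
It is decidable whether a strategy given by a deterministic Mealy machine is a solution; this problem is $\Pi_2^{\mathsf P}$-complete~\cite{BGR24}. A computable bound on the memory would let us try all candidates, in contradiction with Theorem~\ref{thm:main}.
\end{proof}

\section{Complements on Algorithms (Section~\ref{sec:algo})}

The \emph{configuration} of a history $h$ consists of its last vertex and, for each $i\in\{0,\dots,t\}$, a flag and a number. The flag tells whether $h$ visits $R_i$. The number is $\cost_i(h)$ if it does, and $w_i(h)$ otherwise. The costs of any extension $hf$ are determined by the configuration of $h$ and by $f$. So whether the leader wins $\Omega_P$ from $h$ depends only on the configuration of $h$.

We will use the following observation twice.

\begin{lemma}
\label{lem:witness}
Let $\sigma$ be a strategy, and let $\rho_1,\dots,\rho_m$, with $m\ge1$, be good runs of $\Out(\sigma)$. If every bad run of $\Out(\sigma)$ is dominated by one of them, then there is a certificate with at most $m$ elements.
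\end{lemma}

\begin{proof}
For each $\rho_k$, take a won prefix $h_k$ with $\pay(h_k)=\pay(\rho_k)$, and let $\mathcal H=\{h_1,\dots,h_m\}$. These histories are compatible with $\sigma$, which gives Condition~1. The exits are compatible with $\sigma$ as well, and $\Out(\sigma)\subseteq\Omega_P$ by hypothesis. So $\sigma$ wins $\Omega_P$ from every exit.
\end{proof}

\subsection{Certificates}

\begin{proof}[Proof of Theorem~\ref{thm:certificate}]
\fbox{From solutions to certificates}
Let $\sigma$ be a solution. The payoffs of its admissible runs form a non-empty antichain, which is finite. Choose one admissible run for each of these payoffs. The chosen runs are good, and by well-foundedness every bad run is dominated by one of them. Lemma~\ref{lem:witness} gives a certificate.

\fbox{From certificates to solutions}
Let $\mathcal H$ be a certificate. Define $\sigma$ as follows. At a history of the tree that has a child in the tree, the leader moves to this child, which is unique by Condition~1. From an exit on, he follows a strategy that wins $\Omega_P$. Elsewhere he plays arbitrarily.

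Every $h\in\mathcal H$ is compatible with $\sigma$. It thus extends to a run $\rho_h\in\Out(\sigma)$, which is good and satisfies $\pay(\rho_h)\le\pay(h)$. Now let $\rho\in\Out(\sigma)$ be bad. The leaves of the tree belong to $\mathcal H$ and are won, so $\rho$ meets no leaf. The tree is finite, so $\rho$ leaves it, and it must do so through an exit. Hence $\rho\in\Omega_P$. Since $\rho$ is bad, we get $\pay(\rho_h)\le\pay(h)<\pay(\rho)$ for some $h\in\mathcal H$. By Lemma~\ref{lem:obligation}, $\sigma$ is a solution.

\fbox{Checking a certificate}
Only Condition~2 needs an argument. Consider the product of the arena with a monitor that stores the flags and numbers of the current configuration, where every number above $B$ is replaced by $B+1$. The monitor has at most $(2B+4)^{t+1}$ states. Flags and numbers never decrease, so the state of the monitor is eventually constant along each run.

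For each $i$, this final state tells whether $\cost_i$ is infinite, or finite and larger than $B$, and otherwise it gives the value of $\cost_i$. This determines how $\cost_i$ compares with every element of $\{0,\dots,B\}\cup\{\infty\}$. So the final state determines whether the run is in $\Omega_P$, and $\Omega_P$ is a B\"uchi objective on the product.

B\"uchi games can be solved in polynomial time, and they have memoryless winning strategies~\cite{GTW02}. This gives the time bound. It also shows that the strategy $\sigma$ above can be implemented with the tree and the monitor as its memory.

\fbox{Completeness}
We can enumerate all finite sets of histories and check each of them, so the problem is recursively enumerable. Hardness follows from the reduction of Sect.~\ref{sec:undec}.
\end{proof}

\subsection{Guarded Games}

Fix a guarded game, and let $W\ge1$ be an upper bound on its weights. We put
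\[
B_0=(c+1)|V|W,\qquad B_1=B_0+(t+1)|V|W,\qquad\Gamma=(\{0,\dots,B_1\}\cup\{\infty\})^t .
\]
Every open history $h$ satisfies $w_i(h)\le B_0$ for all $i$. Indeed, decompose $h$ into a simple path and simple cycles. Since $w_0(h)\le c$, at most $c$ of the cycles have a positive $w_0$-weight. The other cycles have weight $0$ for all $i$, because the game is guarded. Each piece has at most $|V|$ edges, and the bound follows. In particular, the open histories have at most $|V|(2B_0+2)^{t+1}$ configurations.

\begin{lemma}
\label{lem:few}
If a guarded game has a solution, then it has a certificate with at most $|\Gamma|+1$ elements.
\end{lemma}

\begin{proof}
Let $\sigma$ be a solution. The \emph{type} of a history is the pair formed by its last vertex and the set of those $i\ge1$ for which it visits $R_i$. For every lost history $h$, we define a history $\red(h)$ by induction.
\begin{itemize}
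\item If no proper prefix of $h$ is lost, then $\red(h)=h$.
\item If $h$ is lost and $e$ is an edge, then $\red(he)$ is the shortest lost prefix of $\red(h)\,e$ that has the same type as $\red(h)\,e$.
\end{itemize}
Let $\sigma'(h)=\sigma(\red(h))$ if $h$ is lost, and $\sigma'(h)=\sigma(h)$ otherwise. For every lost history $h$ compatible with $\sigma'$, we have:
\begin{enumerate}
\item[(a)] $\red(h)$ is lost, is compatible with $\sigma$, and has the same type as $h$;
\item[(b)] $w_i(\red(h))\le w_i(h)$ for all $i$, and $\pay(\red(h))\le\pay(h)$;
\item[(c)] the lost prefixes of $\red(h)$ have pairwise distinct types.
\end{enumerate}
These properties hold when $h$ is the first lost prefix. Properties~(a) and~(b) are preserved when the same edge is appended to $h$ and $\red(h)$, since both histories then visit the same new targets of the follower. Passing to the shortest lost prefix of the same type does not increase the weights, does not change the payoff, and restores~(c).

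The set of visited targets can only grow along a history. So by~(c), $\red(h)$ has at most $(t+1)|V|$ lost prefixes. It is therefore an open history followed by at most $(t+1)|V|$ edges, and $\pay(\red(h))\in\Gamma$.

Good runs have no lost prefix, so $\sigma$ and $\sigma'$ have the same good runs. We claim that for every bad run $\rho\in\Out(\sigma')$, there are $q\in\Gamma$ and a good run $\rho^+\in\Out(\sigma')$ with
\[
\pay(\rho^+)<q\le\pay(\rho).
\]
If no prefix of $\rho$ is lost, then all its prefixes are open. In this case $\rho\in\Out(\sigma)$ and $\pay(\rho)\in\Gamma$, so we take $q=\pay(\rho)$ and apply Lemma~\ref{lem:obligation} to $\sigma$.

Otherwise, let $h$ be a lost prefix of $\rho$ with $\pay(h)=\pay(\rho)$, and let $q=\pay(\red(h))$. Then $q\in\Gamma$, and $q\le\pay(\rho)$ by~(b). By~(a), $\red(h)$ extends to a bad run of $\Out(\sigma)$, whose payoff is at most $q$. Lemma~\ref{lem:obligation} gives a good run that dominates it. This proves the claim.

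For each $q\in\Gamma$, choose a good run of $\Out(\sigma')$ with a payoff strictly below $q$, if there is one. Add one arbitrary good run, which exists by Lemma~\ref{lem:obligation}. By the claim, Lemma~\ref{lem:witness} applies to $\sigma'$ and these runs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Among the certificates with at most $|\Gamma|+1$ elements, take one, $\mathcal H$, of least total length. Every history of its tree is open or won. We define the \emph{key} of an open history to be its configuration, and the key of a won history to be its type. Keys of these two sorts are regarded as different. There are at most
\[
\Lambda=|V|(2B_0+2)^{t+1}+|V|2^t
\]
keys. For a history $g$ of the tree, let $\mathcal H_g$ be the set of elements of $\mathcal H$ that have $g$ as a prefix.

Assume that the tree contains histories $g$ and $g'$ with the same key, such that $g$ is a proper prefix of $g'$ and $\mathcal H_g=\mathcal H_{g'}$. Replace each element $g'f$ of $\mathcal H_g$ by $gf$, and call the result $\mathcal H'$. We check that $\mathcal H'$ is a certificate.

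If $g$ and $g'$ are open, then $gf$ and $g'f$ have the same configuration. If they are won, then $gf$ is won, and $\pay(gf)\le\pay(g'f)$ because $g$ and $g'$ have the same type and the weights are non-negative. In both cases, the new histories are won and their payoffs have not increased. So $\Omega_P\subseteq\Omega_{P'}$, where $P'$ is the set of payoffs of $\mathcal H'$.

In the new tree, a history that does not have $g$ as a prefix has the same children as before. A history $gf$ is continued by the same edges as $g'f$ was. This gives Condition~1. It also shows that each new exit is an old exit, or has the form $gfe$ for an old exit $g'fe$. In the second case, $gfe$ is won or has the same configuration as $g'fe$. So the leader wins $\Omega_{P'}$ from every new exit, which is Condition~2.

Thus $\mathcal H'$ is a certificate with no more elements than $\mathcal H$ and a smaller total length, a contradiction. So no such pair $g,g'$ exists.

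As $g$ ranges over the prefixes of some $h\in\mathcal H$, the non-empty set $\mathcal H_g$ can only shrink, so it takes at most $|\Gamma|+1$ values. Prefixes with the same value have distinct keys. Hence $h$ has at most $(|\Gamma|+1)\Lambda$ prefixes, and the total length of $\mathcal H$ is at most $(|\Gamma|+1)^2\Lambda$. This is exponential in the size of the game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guarded}]
\fbox{Membership}
We guess a set $\mathcal H$ of total length at most $\ell=(|\Gamma|+1)^2\Lambda$, and check that it is a certificate. This is correct by Theorem~\ref{thm:certificate} and Lemma~\ref{lem:small}. We have $B\le\max(c,W\ell)$, so $(2B+4)^{t+1}$ is exponential in the size of the game. By Theorem~\ref{thm:certificate}, the check takes exponential time.

\fbox{Hardness}
Games in which all weights are $0$ are guarded. For these games and $c=0$, our problem is Stackelberg-Pareto synthesis with Boolean reachability objectives, which is \NEXP-hard~\cite{BFRT24}.
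\end{proof}

\end{document}
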